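# Pure equilibria in weighted player-specific congestion games: a linear counterexample and a classification of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Pavlides and Philippou conjectured in 2006 that every weighted congestion game on parallel links with player-specific linear latencies has a pure Nash equilibrium. We refute this with seven players and four links. We also show that deciding existence is strongly NP-complete.

For arbitrary nondecreasing player-specific costs, we determine which sets of weights guarantee an equilibrium. Up to scaling, they are exactly the subsets of $\{k,k+1\}$ for a positive integer $k$. For these weights an equilibrium can be found in polynomial time, even in matroid congestion games. The algorithm uses a peak-ordered admission rule like the one that Bredereck, Elkind and Igarashi used for hedonic diversity games.

## 1. Introduction

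There are $n$ players and $m$ links. Player $i$ has weight $w_i>0$ and chooses one link. The *load* $L_r$ is the total weight on link $r$. On link $r$, player $i$ pays $f_{ir}(L_r)$, where $f_{ir}$ is nonnegative and nondecreasing.

A profile is a *pure Nash equilibrium* (PNE) if no player can lower her cost by moving. It is a *$\rho$-equilibrium* if no player can lower her cost by a factor greater than $\rho$. In the more general *matroid game*, each player chooses a basis of her own matroid on the links and pays the sum of her costs on it.

A game is *linear* if $f_{ir}(L)=\alpha_{ir}L$ with *slopes* $\alpha_{ir}>0$. This is selfish load balancing in which the players disagree about link speeds. Equivalently, each player has her own value for each link and receives the fraction $w_i/L_r$ of that value.

### Previous results

**Arbitrary costs.** Milchtaich [11] proved that a PNE exists when all weights are equal. He also gave a weighted three-player game without one. Ackermann, Röglin and Vöcking [1] proved existence in matroid games when either the weights are equal or the cost functions are common to all players.

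**Linear costs.** Georgiou, Pavlides and Philippou [8] showed that Milchtaich's example has no linear counterpart, since three-player linear games always have a PNE. They gave algorithms for special cases, including two links, and conjectured that a PNE always exists.

Gairing, Monien and Tiemann [6] found a potential for equal weights and showed that improving moves can cycle with three weighted players. Mavronicolas, Milchtaich, Monien and Tiemann [10] extended three-player existence to games with player-specific constants.

To my knowledge, the conjecture has remained open. The known examples without a PNE lie outside the model: they use, for instance, more general cost functions [11, 12] or link-dependent weights [13].

### New results

**Theorem 1.** There is a linear game with seven players and four links that has no PNE. Moreover, for every $\varepsilon>0$ there is a linear game with all weights in $[1,1+\varepsilon]$ that has no PNE.

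**Theorem 2.** Deciding whether a linear game has a PNE is NP-complete, even when all weights and slopes come from a fixed finite set of rationals. For some constant $\varepsilon_0>0$, it is NP-hard to distinguish linear games that have a PNE from those that have no $(1+\varepsilon_0)$-equilibrium.

Call a nonempty set $W$ of positive reals *consecutive* if $W\subseteq\{k\delta,(k+1)\delta\}$ for some integer $k\ge1$ and real $\delta>0$.

**Theorem 3.** Consider games with arbitrary nondecreasing player-specific costs and weights in a nonempty set $W$.

- **(a)** If $W$ is consecutive, every such matroid game has a PNE. One can be found in polynomial time, given cost and independence oracles.
- **(b)** Otherwise, some such game on parallel links has no PNE. If $W$ is also a fixed finite set of rationals, deciding existence is NP-complete.

For example, the weight sets $\{1,2\}$ and $\{100,101\}$ guarantee a PNE, while $\{1,3\}$ and $\{99,101\}$ do not. Part (a) strictly extends the equal-weight theorems of [11] and [1].

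### Techniques and related work

In a hedonic diversity game, agents care only about a ratio that describes their group. Bredereck, Elkind and Igarashi [3], building on Bogomolnaia and Jackson [2], construct stable groups by ordering the agents by decreasing peak. They admit agents as long as the group's ratio does not exceed the smallest admitted peak. Their analysis rests on one fact: *once an agent is refused, nobody later in the line fits*.

Our algorithm applies a similar rule to loads. For consecutive weights the fact survives, and we obtain Theorem 3(a) by adjusting the peaks in the style of deferred acceptance [7, 9]. For any other weights, a light player can fit where a heavy one was refused. Adding load to a link can then *attract* the light player, by driving the heavy one away. This gives a NOT gate.

With linear costs, a player's choice between two links depends only on a ratio of loads. We convert loads into suitable ratios by fixing an anchor player on a link, much as the hardness proof in [3] converts group sizes into ratios by adding one agent to each group. The new difficulty is that linear players react to both of their links, so signals also travel backwards. Section 4 overcomes this.

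Simulating circuits is a standard way to prove hardness for congestion games; see, for example, [4]. We use the following source problem. A *kernel labelling* of a digraph assigns $z_\nu\in\{0,1\}$ to each vertex $\nu$ so that
$$z_\nu=1\iff z_\mu=0\text{ for every arc }\mu\to\nu. \tag{1}$$
These labellings are the kernels of the reversed digraph. A directed triangle has none. Fraenkel [5] proved that deciding whether a digraph has a kernel is NP-complete, even when all in-degrees and out-degrees are at most two.

## 2. Consecutive weights: proof of Theorem 3(a)

We need a standard matroid fact, also used in [1].

**Lemma 4.** Let $S$ be a minimum-price basis of a matroid, and raise the price of one element $r\in S$. Then some minimum-price basis for the new prices contains $S-r$.

*Proof.* Let $\pi$ denote the old prices, and let $S'$ be optimal for the new ones. If $r\in S'$, then $S$ is still optimal.

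Otherwise, symmetric basis exchange gives $r'\in S'\setminus S$ such that $S-r+r'$ and $S'-r'+r$ are both bases. Since $\pi(S'-r'+r)\ge\pi(S)$, we have $\pi(S-r+r')\le\pi(S')$. Neither $S-r+r'$ nor $S'$ contains $r$, so $S-r+r'$ is optimal for the new prices. ∎

Rescale so that all weights lie in $\{k,k+1\}$. The total weight of any set of at most $n-1$ players lies in
$$\Lambda=\{jk+j'(k+1): j,j'\in\mathbb Z_{\ge0},\ j+j'\le n-1\},\qquad |\Lambda|\le n^2.$$

For each player $i$ and link $r$, we maintain a *tolerance* $s_{ir}\in\Lambda$, initially $0$. It defines a *peak* $t_{ir}=s_{ir}+w_i$ and a *price* $\pi_{ir}=f_{ir}(t_{ir})$. Each player $i$ always holds a basis $S_i$ of minimum total price.

**Algorithm.** While some link $r$ has a user whose peak on $r$ is below $L_r$:

1. Among the users of $r$ with the smallest peak, let $j$ be a heaviest one.
2. Raise $s_{jr}$ to the next element of $\Lambda$. We say that $r$ *refuses* the old value.
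3. Replace $S_j$ by a minimum-price basis containing $S_j-r$.

Step 2 is possible because $L_r-w_j$ belongs to $\Lambda$ and exceeds $s_{jr}$. Step 3 is possible by Lemma 4, and it requires comparing at most $m$ candidates. Tolerances only increase, so there are at most $mn^3$ iterations.

**Claim 1.** The player $j$ chosen in Step 1 also has the smallest tolerance among the users of $r$.

*Proof.* Let $i$ be another user. If $t_{ir}=t_{jr}$, then $w_i\le w_j$, so $s_{ir}\ge s_{jr}$. Otherwise $t_{ir}\ge t_{jr}+1$ by integrality. Since $w_i\le w_j+1$, again $s_{ir}\ge s_{jr}$. ∎

**Claim 2.** After each iteration, if $r$ has ever refused $\sigma$, then the users of $r$ with tolerance at least $\sigma$ have total weight greater than $\sigma$.

*Proof.* We use induction. Consider an iteration in which $r$ refuses the value $\sigma_0=s_{jr}$. Links other than $r$ lose no users, and their tolerances do not change.

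All users of $r$ other than $j$ stay. Their total weight exceeds $\sigma_0$, and by Claim 1 their tolerances are at least $\sigma_0$. This proves the claim at $r$ for every $\sigma\le\sigma_0$. For a previously refused $\sigma>\sigma_0$, player $j$ was not counted before the iteration, so the counted weight does not decrease. ∎

Now consider the final profile and a player $i$.

- If $r\in S_i$, then $L_r\le t_{ir}$, so $f_{ir}(L_r)\le\pi_{ir}$.
- If $r\notin S_i$, then $L_r\in\Lambda$. Either $s_{ir}=0$, or $r$ has refused the predecessor of $s_{ir}$ in $\Lambda$, and then $L_r$ exceeds that predecessor by Claim 2. In both cases $L_r\ge s_{ir}$, so $f_{ir}(L_r+w_i)\ge\pi_{ir}$.

Switching to another basis $S'$ therefore changes her cost by
$$\sum_{r\in S'\setminus S_i}f_{ir}(L_r+w_i)-\sum_{r\in S_i\setminus S'}f_{ir}(L_r)\ \ge\ \sum_{r\in S'}\pi_{ir}-\sum_{r\in S_i}\pi_{ir}\ \ge\ 0.$$
So the final profile is a PNE. ∎

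## 3. All other weights: proof of Theorem 3(b)

**Lemma 5.** If $W$ is not consecutive, there are $p<q$ in $W$, an integer $h\ge1$, and a finite multiset of elements of $W$ with sum $\Delta$, such that
$$\Delta<hq<\Delta+q-p. \tag{2}$$

*Proof.* If $W$ contains three elements $p<u<q$, take $\Delta=u$ and $h=1$.

Otherwise $W=\{p,q\}$. It suffices to find positive integers $h,j$ with $0<hq-jp<q-p$, and to put $\Delta=jp$.

If $p/q$ is rational, write $p=p'\delta$ and $q=q'\delta$ with $p',q'$ coprime positive integers. Then $q'-p'\ge2$, and we choose positive $h,j$ with $hq'-jp'=1$.

If $p/q$ is irrational, the residues $hq\bmod p$ for $h\ge1$ are dense in $[0,p)$. Choose one in $(0,q-p)$, and put $j=\lfloor hq/p\rfloor$. ∎

In the construction, each player has a *first link*, a *second link* and a *peak* $\tau$. On her first link she pays $0$ if the load is at most $\tau$, and $2$ otherwise. She pays $1$ on her second link and $3$ on every other link.

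Her unique best response is thus her first link if its load, including her, would be at most $\tau$. Otherwise it is her second link. Call a player *forward* if she is on her second link.

A *gate* is a link. Its *inputs* are players for whom it is the second link, and its *outputs* are designated players for whom it is the first link. We use three kinds of gate.

**OR.** There are any number of inputs and one output, all with arbitrary weights. The output's peak equals her weight. She is forward exactly when some input is forward. With one input, this gate copies a bit to a player of any desired weight.

**Fan-out.** There is one input of weight $q$, and there are two outputs of weight $p$ and peak $2p$. If the input is absent, each output faces load at most $2p$. If the input is present, each faces at least $q+p>2p$. So both outputs copy the input.

Combining these two gates, we can copy a bit to any finite number of players with prescribed weights in $W$.

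**NOT.** The inputs have total weight $\Delta$ and all carry the same bit. The output has weight $p$ and peak $\Delta+p$. The gate is also the first link of $h$ helpers, each with weight $q$, peak $hq+p$ and a private second link. By (2):

- If the inputs are absent, each helper faces load at most $hq+p$ and stays. The output then faces $hq+p>\Delta+p$ and is forward.
- If the inputs are present, each helper faces at least $\Delta+q>hq+p$ and leaves. The output then faces $\Delta+p$ and is not forward.

In every case the stated placement is the only one in which the gate's outputs and helpers all play best responses.

Given a digraph with in-degrees and out-degrees at most two, create one player for each arc. At each vertex:

1. Feed the players of the incoming arcs into an OR gate.
2. Copy its output to the inputs of a NOT gate.
3. Copy the NOT gate's output to the players of the outgoing arcs.

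Unused outputs get private second links.

In a PNE, the bits carried by the outputs of the NOT gates satisfy (1). Conversely, a kernel labelling determines a placement in which every player plays a best response. The directed triangle therefore gives a game with no PNE.

For fixed $W$, each vertex uses a bounded number of players and links, so Fraenkel's theorem gives NP-hardness. A PNE can be verified in polynomial time. ∎

## 4. Linear costs: proof of Theorem 1

### 4.1 Permitted links

It is convenient to restrict each player to a nonempty set of *permitted* links. The next lemma removes the restriction.

**Lemma 6.** Consider a restricted linear game. Suppose that all weights are at least $w_0$, all slopes are at most $\alpha$, and the players permitted on any one link have total weight at most $K$. Allow every player to use every link, with slope $M\ge5\alpha K/w_0$ on her previously forbidden links. For $1\le\rho\le2$, the two games have the same $\rho$-equilibria.

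*Proof.* Suppose some player uses a forbidden link. Among all such players, choose $i$ on a link of largest load $L$. She pays $ML$.

Every link has load at most $\max(L,K)$. By moving to a permitted link, she would therefore pay at most
$$\alpha\bigl(\max(L,K)+w_i\bigr)\le 2\alpha KL/w_0<ML/2.$$
So the profile is not a $2$-equilibrium.

If everyone uses a permitted link, every cost is at most $\alpha K<Mw_0$. So no move to a forbidden link is profitable. ∎

We use two kinds of player.

- An *anchor* has one permitted link, with slope $1$.
- A *ratio player* has two permitted links. Her slope is $1$ on the first and $\theta$ on the second, and we call $\theta$ her *threshold*.

A ratio player's *ratio* is the load she would face on her first link divided by the load she would face on her second. Both loads include her own weight. She strictly prefers her first link if the ratio is below $\theta$, and her second link if it is above $\theta$.

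### 4.2 A stage

A *stage* has four links $U,X,Y,V$. The links $X,Y,V$ carry anchors of total weights $x,y,v\ge0$. There are four ratio players $B,C,D,E$, of weights $b,c,d,e$.

Two more players have access to the stage. An *input* of weight $a$ may use $U$, and an *output* of weight $a'$ may use $V$. We require $c<a<b$ and $d<a'<e$, together with the following conditions.

| Player | First link, second link | Condition on the threshold |
|---|---|---|
| $B$ | $U,\ X$ | $\dfrac{b+c}{x+b}<\theta_B<\dfrac{a+b}{x+b+d}$ |
| $C$ | $U,\ Y$ | $\dfrac{a+c}{y+c}<\theta_C<\dfrac{b+c}{y+c+e}$ |
| $D$ | $X,\ V$ | $\dfrac{x+d}{v+a'+d}<\theta_D<\dfrac{x+b+d}{v+d+e}$ |
| $E$ | $Y,\ V$ | $\dfrac{y+e}{v+d+e}<\theta_E<\dfrac{y+c+e}{v+a'+e}$ |

Link $U$ acts as the NOT gate of Section 3: the input drives out the heavy player $B$, which lets in the light player $C$. Both movements are passed on to $V$.

**Lemma 7.** Fix the positions of the input and the output. There is exactly one placement of $B,C,D,E$ in which all four play best responses. It does not depend on the position of the output, and it is as follows.

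| | $B$ | $C$ | $D$ | $E$ |
|---|---|---|---|---|
| input on $U$ | $X$ | $U$ | $V$ | $Y$ |
| input not on $U$ | $U$ | $Y$ | $X$ | $V$ |

*Proof.* **Suppose the input is on $U$.** The ratio of $B$ is at least $\frac{a+b}{x+b+d}>\theta_B$, so $B$ chooses $X$. The ratio of $C$ is then at most $\frac{a+c}{y+c}<\theta_C$, so $C$ chooses $U$.

- If the output is not on $V$, the ratio of $D$ is at least $\frac{x+b+d}{v+d+e}>\theta_D$, so $D$ chooses $V$. The ratio of $E$ is then $\frac{y+e}{v+d+e}<\theta_E$, so $E$ chooses $Y$.
- If the output is on $V$, the ratio of $E$ is at most $\frac{y+e}{v+a'+e}$. This is below $\theta_E$ because $a'>d$, so $E$ chooses $Y$. The ratio of $D$ is then $\frac{x+b+d}{v+a'+d}$. This is above $\theta_D$ because $a'<e$, so $D$ chooses $V$.

**Suppose the input is not on $U$.** The ratio of $B$ is at most $\frac{b+c}{x+b}<\theta_B$, so $B$ chooses $U$. The ratio of $C$ is then at least $\frac{b+c}{y+c+e}>\theta_C$, so $C$ chooses $Y$.

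- If the output is on $V$, the ratio of $D$ is at most $\frac{x+d}{v+a'+d}<\theta_D$, so $D$ chooses $X$. The ratio of $E$ is then $\frac{y+c+e}{v+a'+e}>\theta_E$, so $E$ chooses $V$.
- If the output is not on $V$, the ratio of $E$ is at least $\frac{y+c+e}{v+d+e}$. This is above $\theta_E$ because $d<a'$, so $E$ chooses $V$. The ratio of $D$ is then $\frac{x+d}{v+d+e}$. This is below $\theta_D$ because $e>a'$, so $D$ chooses $X$.

Each step identifies a strict best response using only the positions already determined. This proves both existence and uniqueness. ∎

### 4.3 The counterexample

Let the input and the output be the same ratio player $A$, so that $a'=a$. Her first link is $V$ and her second is $U$. Suppose that
$$\frac{v+a+d}{a+c}<\theta_A<\frac{v+a+e}{a+b}. \tag{3}$$

In a PNE, Lemma 7 would determine the positions of $B,C,D,E$ from that of $A$.

- If $A$ is on $U$, her ratio is the left side of (3), so she prefers $V$.
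- If $A$ is on $V$, her ratio is the right side of (3), so she prefers $U$.

Hence there is no PNE. It remains to satisfy the inequalities. Take
$$(a,b,c,d,e)=(11,28,3,9,45),\qquad (x,y,v)=(7,35,0).$$

| Player | Weight | Links | Lower bound $<\theta<$ upper bound | Cross-multiplied |
|---|---|---|---|---|
| $A$ | 11 | $V,U$ | $20/14<\mathbf{33/23}<56/39$ | $460<462,\quad 1287<1288$ |
| $B$ | 28 | $U,X$ | $31/35<\mathbf{70/79}<39/44$ | $2449<2450,\quad 3080<3081$ |
| $C$ | 3 | $U,Y$ | $14/38<\mathbf{10/27}<31/83$ | $378<380,\quad 830<837$ |
| $D$ | 9 | $X,V$ | $16/20<\mathbf{13/16}<44/54$ | $256<260,\quad 702<704$ |
| $E$ | 45 | $Y,V$ | $80/54<\mathbf{123/83}<83/56$ | $6640<6642,\quad 6888<6889$ |

The remaining two players are an anchor of weight $7$ on $X$ and an anchor of weight $35$ on $Y$.

Apply Lemma 6 with $w_0=3$, $\alpha=3/2$ and $K=83$, setting all unspecified slopes to $210$. The result is an unrestricted linear game with seven players, four links and no PNE.

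### 4.4 Almost equal weights

Put $a=a'=1$ and define
$$P=\frac{b(1-c)}{1+b},\quad Q=\frac{c(b-1)}{b+c},\quad P'=\frac{d(e-1)}{v+d+e},\quad Q'=\frac{e(1-d)}{v+1+e}.$$
Rearranging the conditions of Section 4.2 shows that suitable thresholds for $B,C,D,E$ exist exactly when
$$P'<\frac{bd}{x+b+d}<P\qquad\text{and}\qquad Q'<\frac{ce}{y+c+e}<Q. \tag{4}$$
From left to right, these four inequalities are the conditions for $D$, $B$, $E$ and $C$.

A threshold satisfying (3) exists exactly when $\frac{e-d}{v+1+e}>\frac{b-c}{1+b}$. We have $1-\frac Pb=\frac{b+c}{1+b}$ and $1-\frac{Q'}e=\frac{v+d+e}{v+1+e}$. Using these identities, the condition becomes
$$P'+Q'-\frac{P'Q'}{e}>P+Q-\frac{PQ}{b}. \tag{5}$$

For small $\eta>0$, let $b=1+\eta$, $c=1-\eta$ and $e=1+2\eta$. Set
$$T=\frac{e(e-1)}{P(e-Q)+Q(e-1)},\qquad d=1-\frac{QT}{e},\qquad v=T-1-e.$$
Then $Q'=Q$. Also $v+d+e=T(1-Q/e)$ and $d(e-1)=PT(1-Q/e)$, so $P'=P$. Since $e>b$, inequality (5) holds.

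As $\eta\to0$, both $P/\eta$ and $Q/\eta$ tend to $1/2$. Hence $T\to4$, $v\to2$, and $d\to1$ from below.

Now increase $v$ by a positive amount that is less than $\eta$ and small enough to preserve (5). This makes $P'<P$ and $Q'<Q$, so we can choose $x,y$ satisfying (4). Since $P,Q\to0$, both $x$ and $y$ tend to infinity. In particular, they are positive for small $\eta$.

Split the anchor weight $v$ equally between two anchors. Split $x$ and $y$ equally among $\lfloor x\rfloor$ and $\lfloor y\rfloor$ anchors, respectively. The game has no PNE, and all its weights tend to $1$ as $\eta\to0$. Rescaling the weights and applying Lemma 6 completes the proof of Theorem 1. ∎

## 5. Linear costs: proof of Theorem 2

Membership in NP is immediate. For hardness, we use the slack in the counterexample to make each stage's output slightly heavier than its input. A long chain of stages then lets a light player control a much heavier one.

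Fix $\gamma=1+1/2000$ and $N=14001$. Then $N$ is odd. Since $\gamma^{2000}\ge2$, we also have $11\gamma^N>1000$.

The stage of Section 4.3 remains valid, with the same thresholds, when $a=11$ and $a'=11\gamma$. Only two bounds involve $a'$. The lower bound on $\theta_D$ decreases. The upper bound on $\theta_E$ still holds because
$$123(45+11\gamma)=6888.6765<6889=83^2.$$
All the conditions on a stage are invariant under scaling its weights.

### Construction

Take a digraph with in-degrees and out-degrees at most two. For each vertex $\nu$, create:

- two links $I_\nu$ and $O_\nu$;
- ratio players $A_0,\dots,A_N$, where $A_t$ has weight $11\gamma^t$;
- stages $1,\dots,N$, where stage $t$ is the stage just described with all weights multiplied by $\gamma^{t-1}$.

Stage $t$ has input $A_{t-1}$ and output $A_t$. Write $U_t,V_t$ for its links $U,V$.

For each arc, create a ratio player of weight $100$, called a *messenger*. The links and thresholds are as follows.

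| Player | First link | Second link | Threshold |
|---|---|---|---|
| $A_0$ | $I_\nu$ | $U_1$ | $2$ |
| $A_t$, $0<t<N$ | $V_t$ | $U_{t+1}$ | $33/23$ |
| $A_N$ | $V_N$ | $O_\nu$ | $3$ |
| messenger of $\mu\to\nu$ | $O_\mu$ | $I_\nu$ | $3$ |

As before, a player is *forward* if she is on her second link.

### Best responses

Suppose that the players $B,C,D,E$ of every stage are placed as in Lemma 7. We determine the best responses of the other ratio players.

**(i) $A_0$ prefers to be forward exactly when some messenger is on $I_\nu$.** She faces load $14$ or $39$ on $U_1$. Her ratio is at most $11/14<2$ if no messenger is on $I_\nu$. Otherwise it is at least $111/39>2$.

**(ii) For $1\le t\le N$, $A_t$ prefers to be forward exactly when $A_{t-1}$ is not forward.** Measure loads in units of $\gamma^{t-1}$. On $V_t$ she faces $9+11\gamma$ if $A_{t-1}$ is forward, and $45+11\gamma$ otherwise.

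For $t<N$, she faces $14\gamma$ or $39\gamma$ on $U_{t+1}$. The claim follows from
$$\frac{9+11\gamma}{14\gamma}<\frac{33}{23}<\frac{45+11\gamma}{39\gamma}.$$
The left side is below $20/14$, and the right inequality is equivalent to $1034\gamma<1035$.

For $t=N$, her actual weight exceeds $1000$, and the messengers add at most $200$ to $O_\nu$. In our units she therefore faces between $11\gamma$ and $13.2\gamma$ there. The claim follows from
$$\frac{9+11\gamma}{11\gamma}<3<\frac{45+11\gamma}{13.2\gamma}.$$

**(iii) The messenger of $\mu\to\nu$ prefers to be forward exactly when the player $A_N$ of $\mu$ is forward.** On $I_\nu$ the messenger faces a load between $100$ and $211$. On $O_\mu$ she faces at least $1100$ if $A_N$ is there, and at most $200$ otherwise. Her ratio is accordingly greater than $5$ or at most $2$.

### Correctness

In a PNE, every stage is placed as in Lemma 7. Put $z_\nu=1$ if the player $A_N$ of $\nu$ is forward, and $z_\nu=0$ otherwise.

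Since $N$ is odd, (ii) shows that $z_\nu=1$ exactly when $A_0$ is not forward. By (i) and (iii), this holds exactly when $z_\mu=0$ for every arc $\mu\to\nu$. So $z$ is a kernel labelling.

Conversely, let $z$ be a kernel labelling. At each vertex $\nu$, make $A_N$ and the outgoing messengers forward exactly when $z_\nu=1$. Place $A_{N-1},\dots,A_0$ alternately, as in (ii), and place the stages as in Lemma 7. By (1), Lemma 7 and (i)–(iii), every player plays a best response.

Each vertex uses a constant number of players and links. All weights and slopes come from a fixed finite set of rationals. The total weight permitted on any link is bounded by a constant, so Lemma 6 removes the restrictions using one more constant slope. Fraenkel's theorem now gives NP-hardness.

Finally, every deduction in Lemma 7 and in (i)–(iii) compares a bound on a ratio strictly with a threshold. These comparisons form a finite list that does not depend on the digraph. Choose $\varepsilon_0\in(0,1)$ so that, in each comparison, the larger number exceeds the smaller by a factor greater than $1+\varepsilon_0$.

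A player who violates one of the deductions can then lower her cost by a factor greater than $1+\varepsilon_0$. So every $(1+\varepsilon_0)$-equilibrium also yields a kernel labelling. Lemma 6 transfers this conclusion to the unrestricted game. ∎

## 6. Remaining questions

Linear games with at most three players or at most two links always have a PNE, so the smallest counterexample is not yet determined. The cases of three links and of four to six players remain open. Theorem 3 classifies weight sets for arbitrary costs; I do not know whether more weight sets guarantee a PNE when the costs are linear. The constant $\varepsilon_0$ obtained here is very small and has not been optimized.
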